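\documentclass[a4paper,12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\trdeg}{tr.deg}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\locdeg}{loc.deg}
\DeclareMathOperator{\primdeg}{prim.deg}
\DeclareMathOperator{\ratdeg}{rat.deg}
\DeclareMathOperator{\kdim}{K.dim}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\sgn}{sgn}

\title{A short proof of the strong Dixmier-Moeglin equivalence\\
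for quantum Schubert cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Bell, Launois, and Nolan attached to each prime ideal of a
noetherian algebra a primitivity degree, a rationality degree, and a local
closure degree. The \emph{strong Dixmier-Moeglin equivalence} asserts that
these three numbers always agree. They proved it for the quantum Schubert
cells $U_q[w]$ over any infinite field, with $q$ not a root of unity.

We give a short proof of their theorem, in which a count of linearly
independent elements replaces the reduction to quantum tori, the dimension
formulae for strata, and the Weyl group combinatorics. The count rests on the
fact that linear dependence over the centre of a quotient ring is detected by
Capelli polynomials, and so passes to prime factors. The same proof applies
to every Cauchon-Goodearl-Letzter extension.
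\end{abstract}

\section{Introduction}

We fix an infinite field $\K$, with no restriction on its characteristic.
Algebras are associative and unital over $\K$, ideals are two-sided, and
``noetherian'' means left and right noetherian. For a prime noetherian algebra
$A$, we write $\Frac A$ for its Goldie quotient ring and $C(A)$ for the centre
of $\Frac A$, which is a field.

Dixmier \cite{Dixmier} and Moeglin \cite{Moeglin} showed that, in the
enveloping algebra $R$ of a finite-dimensional complex Lie algebra, three
conditions on a prime ideal $P$ are equivalent: $P$ is primitive; $P$ is
\emph{rational}, meaning that $C(R/P)$ is algebraic over the base field; and
$P$ is a locally closed point of $\Spec R$. Goodearl and Letzter \cite{GL}
obtained the same equivalence for many quantum algebras by means of torus
actions. Bell, Launois, and Nolan \cite{BLN} then refined each condition to a
numerical invariant of a prime ideal $P$ of a noetherian algebra $R$:
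\begin{itemize}
\item The \emph{primitivity degree}, $\primdeg P$, is the least height of a
primitive ideal of $R/P$.
\item The \emph{rationality degree}, $\ratdeg P$, is $\trdeg_\K C(R/P)$.
\item The \emph{local closure degree}, $\locdeg P$, is the least integer
$d\geq 0$ for which the prime ideals of $R/P$ of height greater than $d$ have
nonzero intersection. (The empty intersection is $R/P$, and the degree is
infinite if there is no such $d$.)
\end{itemize}
Each degree vanishes exactly when the corresponding condition holds.

\begin{definition}[\cite{BLN}]
The \emph{strong Dixmier-Moeglin equivalence} holds for $R$ if these three
degrees are equal for each $P\in\Spec R$.
\end{definition}

The main theorem of \cite{BLN} is that this equivalence holds for the quantum
Schubert cells $U_q[w]$ of De Concini, Kac, and Procesi \cite{DKP}. The proof
there passes from commutative algebras to quantum tori, then to quantum affine
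spaces, and then, by Cauchon's deleting derivations algorithm \cite{Cauchon},
to uniparameter Cauchon-Goodearl-Letzter (CGL) extensions. This reduces the
theorem to the inequality
\begin{equation}\label{strata inequality}
\kdim\Spec_JR+\height J\leq\kdim\Spec_{J'}R+\height J'
\end{equation}
for the strata of torus-invariant prime ideals $J\subseteq J'$. That
inequality is checked for $U_q[w]$ using formulae for the dimensions of the
strata \cite{BCL,BL} and the identification of the poset of invariant prime
ideals with a Bruhat interval \cite{GY,MC}. Nolan \cite{Nolan} went on to
treat quantum general and special linear groups. Recently Razafimandimby
\cite{Raz} treated quantum semisimple groups, building on \cite{BLN} and again
checking \eqref{strata inequality} in the Weyl group.

Our aim is to prove the theorem of \cite{BLN} directly, by showing that
\begin{equation}\label{cycle}
\ratdeg P\leq\primdeg P\leq\locdeg P\leq\ratdeg P.
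\end{equation}
The second and third inequalities follow quickly from the Jacobson property
and from the stratification theorem of Goodearl and Letzter. The difficulty
lies in the first, since it concerns every primitive ideal $M\supseteq P$,
including those outside the stratum of $P$. Our observation is that elements
of $R$ which are linearly independent over $C(R/M)$ are also linearly
independent over $C(R/P)$, although there is no natural map between these
fields. A counting argument then gives
\[
\GKdim R/P-\GKdim R/M\geq\ratdeg P,
\]
and for quantum Schubert cells the left-hand side is known to be
$\height M/P$.

Besides textbook ring theory, we use two facts about $U_q[w]$, both of which
are also used in \cite{BLN}: it is a CGL extension, and, by a theorem of
Yakimov \cite{Yakimov}, it is catenary and satisfies Tauvel's height formula.
No result of \cite{BLN} is assumed. Goodearl and Launois \cite{GLcat} have
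extended Yakimov's theorem to all CGL extensions, so we obtain the strong
Dixmier-Moeglin equivalence for this whole class at no extra cost. This more
general statement appears to be new.

The paper is arranged as follows. We recall the Capelli criterion for linear
dependence in Section \ref{section:capelli}. We then prove the first two
inequalities of \eqref{cycle} (Section \ref{section:prim}) and the third
(Section \ref{section:strat}) under general hypotheses, which we verify for
quantum Schubert cells in Section \ref{section:schubert}.

\section{Primer on Capelli polynomials}\label{section:capelli}

The two lemmas in this section are classical. The first goes back to
Martindale \cite{Martindale}, and versions of both for arbitrary prime rings
can be found in \cite[Section 2.3]{BMM}. We include the standard proofs, which
are short.

\begin{lemma}\label{martindale}
Let $A$ be a prime noetherian algebra and let $a_1,\ldots,a_n\in A$ be
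linearly independent over $C(A)$. If $b_1,\ldots,b_n\in\Frac A$ satisfy
$\sum_i a_ixb_i=0$ for all $x\in A$, then every $b_i$ is zero.
\end{lemma}

\begin{proof}
Set $F=\Frac A$. The solutions $(b_1,\ldots,b_n)$ form an
$(A,F)$-sub-bimodule of $F^n$. Suppose that there is a nonzero solution, and
choose one with as few nonzero entries as possible; say $b_1\neq0$. The
bimodule $Ab_1F$ contains a nonzero ideal of $A$, hence a regular element of
$A$, and hence $1$. So we may assume that $b_1=1$. For $y\in A$, the solution
$(yb_i-b_iy)_i$ has fewer nonzero entries and must vanish. Thus every $b_i$
commutes with $A$, and so lies in $C(A)$. Taking $x=1$ now contradicts the
independence of the $a_i$.
\end{proof}

The $n$th \emph{Capelli polynomial} is
\[
c_n(a_1,\ldots,a_n;x_1,\ldots,x_{n-1})
=\sum_{\sigma\in S_n}\sgn(\sigma)\,
a_{\sigma(1)}x_1a_{\sigma(2)}x_2\cdots x_{n-1}a_{\sigma(n)}.
\]

\begin{lemma}\label{capelli}
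Elements $a_1,\ldots,a_n$ of a prime noetherian algebra $A$ are linearly
independent over $C(A)$ if and only if
$c_n(a_1,\ldots,a_n;x_1,\ldots,x_{n-1})\neq0$ for some
$x_1,\ldots,x_{n-1}\in A$.
\end{lemma}

\begin{proof}
As a function of $a_1,\ldots,a_n\in\Frac A$, the polynomial $c_n$ is
$C(A)$-multilinear and alternating, so it vanishes on dependent elements.

For independent elements we use induction on $n$, the case $n=1$ being clear.
Grouping terms according to $\sigma(1)$ gives
\[
c_n=\sum_{i=1}^na_ix_1b_i,\quad\text{where}\quad
b_i=(-1)^{i-1}c_{n-1}(a_1,\ldots,\widehat{a_i},\ldots,a_n;x_2,\ldots,x_{n-1}).
\]
By induction, we can choose $x_2,\ldots,x_{n-1}$ so that $b_1\neq0$. Lemma
\ref{martindale} then provides $x_1$ with $c_n\neq0$.
\end{proof}

The criterion makes no mention of the centre, so it lets us compare different
prime factors.

\begin{corollary}\label{lifting}
Let $M$ be a prime ideal of a prime noetherian algebra $A$. If the images in
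$A/M$ of $a_1,\ldots,a_n\in A$ are linearly independent over $C(A/M)$, then
$a_1,\ldots,a_n$ are linearly independent over $C(A)$.
\end{corollary}

\begin{proof}
By Lemma \ref{capelli} for $A/M$, some value
$c_n(a_1,\ldots,a_n;x_1,\ldots,x_{n-1})$ with $x_j\in A$ lies outside $M$. In
particular it is nonzero, and Lemma \ref{capelli} for $A$ applies.
\end{proof}

\section{General results on the primitivity degree}\label{section:prim}

In this section we place the primitivity degree between the other two degrees.
No group action is needed. A ring is \emph{Jacobson} if each of its prime
ideals is an intersection of primitive ideals. A noetherian algebra satisfies
the \emph{Nullstellensatz} if it is Jacobson and all endomorphisms of its
simple modules are algebraic over $\K$. In such an algebra, primitive ideals
are rational \cite[Lemma II.7.15]{BG}.

\subsection{An upper bound}

The following bound is obtained in \cite[Section 2.1]{BLN} under stronger
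hypotheses.

\begin{proposition}\label{prim-loc}
If $P$ is a prime ideal of a noetherian Jacobson algebra $R$, then
$\primdeg P\leq\locdeg P$.
\end{proposition}

\begin{proof}
We may assume that $\locdeg P$ is finite. The primitive ideals of $R/P$
intersect in zero, so they cannot all have height greater than $\locdeg P$.
\end{proof}

\subsection{A lower bound}

The next proposition is the heart of the proof. The device of multiplying
independent elements by monomials in central fractions is due to Smith and
Zhang \cite{SZ}; see also Bell and Smoktunowicz
\cite[proof of Theorem 1.1]{BS}. We use Corollary \ref{lifting} to draw the
independent elements from a factor algebra.

\begin{proposition}\label{growth}
Let $A$ be an affine prime noetherian algebra and let $M$ be a prime ideal of
$A$ such that $C(A/M)$ is finite-dimensional over $\K$. Then
\[
\GKdim A\geq\GKdim A/M+\trdeg_\K C(A).
\]
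\end{proposition}

\begin{proof}
Set $L=C(A/M)$ and $m=\dim_\K L$. Let $z_1,\ldots,z_d\in C(A)$ be
algebraically independent over $\K$, and choose a regular element $b\in A$
with $z_jb\in A$ for all $j$. Let $V$ be a finite-dimensional generating
subspace of $A$ containing $1,b,z_1b,\ldots,z_db$, and let $\ol V$ be its
image in $A/M$.

Fix $n\geq1$ and choose $a_1,\ldots,a_s\in V^n$ whose images form a basis of
the $L$-span of $\ol V^n$ in $\Frac(A/M)$. Then $\dim_\K\ol V^n\leq ms$. By
Corollary \ref{lifting}, the $a_i$ are linearly independent over $C(A)$. Since
$b$ is invertible in $\Frac A$, the elements
\[
z_1^{e_1}\cdots z_d^{e_d}\,b^na_i
=(z_1b)^{e_1}\cdots(z_db)^{e_d}\,b^{\,n-e_1-\cdots-e_d}\,a_i,
\]
where $e_j\geq0$, $e_1+\cdots+e_d\leq n$, and $1\leq i\leq s$, are therefore
linearly independent over $\K$. The right-hand side shows that they belong to
$V^{2n}$. Hence
\[
\dim_\K V^{2n}\geq\binom{n+d}{d}s\geq\frac{n^d}{d!\,m}\dim_\K\ol V^n.
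\]
Taking logarithms, dividing by $\log n$, and passing to the limit superior, we
get $\GKdim A\geq d+\GKdim A/M$.
\end{proof}

When $\K$ is algebraically closed, Proposition \ref{growth} already applies to
every rational ideal $M$. For other fields we use a known finiteness argument,
which goes back to V\'amos \cite{Vamos} and to Resco, Small, and Wadsworth
\cite{RSW}.

\begin{lemma}\label{finite}
Let $B$ be a prime noetherian algebra and set $L=C(B)$. If $L$ is algebraic
over $\K$ and $B\otimes_\K L$ is noetherian, then $\dim_\K L<\infty$.
\end{lemma}

\begin{proof}
Set $F=\Frac B$. The ring $F\otimes_\K L$ is an Ore localisation of
$B\otimes_\K L$, so it is noetherian. For a field $E$ between $\K$ and $L$,
let $I_E$ be the kernel of $F\otimes_\K L\to F\otimes_EL$. An element $z\in L$
lies in $E$ if and only if $z\otimes1-1\otimes z\in I_E$. So a strictly
ascending chain of intermediate fields gives a strictly ascending chain of
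ideals, and must be finite. Thus the algebraic extension $L/\K$ is finitely
generated.
\end{proof}

\begin{proposition}\label{rat-prim}
Let $R$ be an affine noetherian algebra of finite Gelfand-Kirillov dimension
such that
\begin{enumerate}[(i)]
\item $R\otimes_\K L$ is noetherian for every algebraic field extension $L$ of
$\K$;
\item $R$ satisfies the Nullstellensatz;
\item $\height Q/P=\GKdim R/P-\GKdim R/Q$ for all prime ideals $P\subseteq Q$
of $R$.
\end{enumerate}
Then $\ratdeg P\leq\primdeg P$ for every prime ideal $P$ of $R$.
\end{proposition}

\begin{proof}
Let $M\supseteq P$ be any primitive ideal of $R$. The field $C(R/M)$ is
algebraic over $\K$ by (ii), and so is finite-dimensional by (i) and Lemma
\ref{finite}. Now (iii) and Proposition \ref{growth}, applied to $R/P$, give
\[
\height M/P=\GKdim R/P-\GKdim R/M\geq\ratdeg P.\qedhere
\]
\end{proof}

\section{$H$-stratification and the local closure degree}\label{section:strat}

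We turn to the last inequality in \eqref{cycle}. Let a torus
$H=(\K^\times)^r$ act rationally by algebra automorphisms on a noetherian
algebra $R$, and call the $H$-invariant prime ideals \emph{$H$-prime}. For
$P\in\Spec R$, let $(P:H)$ be the largest $H$-invariant ideal contained in
$P$. The \emph{stratum} of an $H$-prime ideal $J$ is
$\Spec_JR=\{P\in\Spec R\mid(P:H)=J\}$. We need the following part of the
theory of Goodearl and Letzter \cite{GL}.

\begin{theorem}[{\cite[II.2.9 and Theorem II.2.13]{BG}}]\label{stratification}
The ideal $(P:H)$ is $H$-prime for every $P\in\Spec R$. For an $H$-prime ideal
$J$, the regular $H$-eigenvectors of $R/J$ form an Ore set. If $R_J$ is the
resulting localisation and $Z_J$ is its centre, then the inclusion-preserving
maps
\[
\Spec_JR\to\Spec R_J\to\Spec Z_J,\qquad P\mapsto PR_J\mapsto PR_J\cap Z_J,
\]
are bijections, and the inverse of the first is contraction.
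\end{theorem}

The case $\ratdeg P=0$ of the next proposition is Goodearl and Letzter's
result that rational ideals are locally closed, and we follow their argument.
The idea that prime ideals far above $P$ must leave its stratum is also used
for quantum groups in \cite{Raz}.

\begin{proposition}\label{loc-rat}
If $R$ has only finitely many $H$-prime ideals, then $\locdeg P\leq\ratdeg P$
for every prime ideal $P$ of $R$.
\end{proposition}

\begin{proof}
Set $J=(P:H)$ and $d=\ratdeg P$, which we may assume to be finite. Since
$PR_J$ contracts to $P$, the ring $R_J/PR_J$ is a localisation of $R/P$ at
regular elements, so that
\[
R/P\subseteq R_J/PR_J\subseteq\Frac(R/P).
\]
Its subalgebra $Z=Z_J/(PR_J\cap Z_J)$ commutes with $R/P$ and hence lies in
$C(R/P)$. The Krull dimension of a commutative domain over $\K$ is at most its
transcendence degree, so $\kdim Z\leq d$. By Theorem \ref{stratification},
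every chain in $\Spec_JR$ ascending from $P$ has length at most $d$.

Let $I$ be the intersection of the $H$-prime ideals which are not contained in
$P$ (with $I=R$ if there are none). They are finite in number and $P$ is
prime, so $I\not\subseteq P$.

Now let $Q\supseteq P$ be a prime ideal with $\height Q/P>d$. If $Q$ were in
$\Spec_JR$, then every prime ideal between $P$ and $Q$ would be too, contrary
to the bound on chains. So $(Q:H)$ strictly contains $J=(P:H)$ and is
therefore not contained in $P$. Hence $I\subseteq(Q:H)\subseteq Q$. Thus every
prime ideal of $R/P$ of height greater than $d$ contains the nonzero ideal
$(I+P)/P$.
\end{proof}

Propositions \ref{rat-prim}, \ref{prim-loc}, and \ref{loc-rat} are the three
inequalities of \eqref{cycle}, so we have proved:

\begin{theorem}\label{general}
Let $R$ satisfy the hypotheses of Proposition \ref{rat-prim}. If a torus $H$
acts rationally on $R$ by algebra automorphisms with only finitely many
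$H$-prime ideals, then the strong Dixmier-Moeglin equivalence holds for $R$.
\end{theorem}

\section{Quantum Schubert cells}\label{section:schubert}

It remains to recall why the hypotheses of Theorem \ref{general} hold for
$U_q[w]$. They hold for all CGL extensions, so we work with that class.

\subsection{CGL extensions}

Following \cite[Definition 1.1]{GLcat}, a \emph{CGL extension} is an iterated
Ore extension
\[
R=\K[X_1][X_2;\sigma_2,\delta_2]\cdots[X_N;\sigma_N,\delta_N],
\]
with algebra automorphisms $\sigma_j$ and $\K$-linear $\sigma_j$-derivations
$\delta_j$, on which a torus $H$ acts rationally by algebra automorphisms in
such a way that
\begin{itemize}
\item each $X_j$ is an $H$-eigenvector and each $\delta_j$ is locally
nilpotent;
\item for each $j$, some $h_j\in H$ agrees with $\sigma_j$ on
$X_1,\ldots,X_{j-1}$ and multiplies $X_j$ by a scalar which is not a root of
unity.
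\end{itemize}
Such an algebra is an affine noetherian domain, and it has the following known
properties.
\begin{enumerate}[(a)]
\item $R$ satisfies the Nullstellensatz \cite[Theorem II.7.17]{BG}.
\item $R$ has at most $2^N$ $H$-prime ideals \cite[Theorem II.5.12]{BG}.
\item $\GKdim R=N$ \cite[Proposition 4.6]{GLcat}.
\item $R$ is \emph{catenary}, that is, any two saturated chains of prime
ideals with the same ends have equal length. Moreover, \emph{Tauvel's height
formula} $\height P+\GKdim R/P=\GKdim R$ holds for all $P\in\Spec R$. This is
\cite[Theorem 5.7]{Yakimov} for quantum Schubert cells and
\cite[Theorem 1.2]{GLcat} in general.
\end{enumerate}

\begin{theorem}\label{CGL}
The strong Dixmier-Moeglin equivalence holds for every CGL extension $R$.
\end{theorem}

\begin{proof}
In view of (b), (c), and Theorem \ref{general}, we need only check conditions
(i)--(iii) of Proposition \ref{rat-prim}. For any field extension $L$ of $\K$,
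the algebra $R\otimes_\K L$ is an iterated Ore extension of $L$ whose twisting
maps are automorphisms, so it is noetherian. This gives (i), and (ii) is (a).
Finally, $R$ is a domain, so for prime ideals $P\subseteq Q$, property (d)
gives
\[
\height Q/P=\height Q-\height P=\GKdim R/P-\GKdim R/Q.\qedhere
\]
\end{proof}

\subsection{The equivalence for $U_q[w]$}

Let $\g$ be a simple complex Lie algebra, let $q\in\K^\times$ be a non root of
unity, and let $w=s_{i_1}\cdots s_{i_N}$ be a reduced expression in the Weyl
group of $\g$. Write $E_i$ for the positive Chevalley generators of $U_q(\g)$
and $T_i$ for Lusztig's braid automorphisms. The quantum Schubert cell
$U_q[w]$ is the subalgebra of $U_q(\g)$ generated by the root vectors
\[
X_j=T_{i_1}\cdots T_{i_{j-1}}(E_{i_j}),\qquad 1\leq j\leq N.
\]
It is a CGL extension in $X_1,\ldots,X_N$, for the torus action given by the
root lattice grading; see \cite[Proposition 6.1.2 and Lemme 6.2.1]{Cauchon}
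and \cite{MC}. Theorem \ref{CGL} therefore gives the theorem of Bell, Launois,
and Nolan in full:

\begin{theorem}
Let $\K$ be an infinite field, $q\in\K^\times$ a non root of unity, $\g$ a
simple complex Lie algebra, and $w$ an element of its Weyl group. Then every
prime ideal $P$ of $U_q[w]$ satisfies
\[
\locdeg P=\primdeg P=\ratdeg P.
\]
\end{theorem}

\end{document}
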